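\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
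\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Exact joint calibration of SPX and VIX surfaces with one factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the joint calibration of S\&P 500 and VIX options can be carried out exactly by a diffusion with two state variables. Take smooth price surfaces for SPX options, log-contracts, VIX options and VIX futures, on arbitrary compact ranges of positive strikes and maturities. If they are free of arbitrage, and remain so under small smooth perturbations, then they are produced by a one-factor local stochastic volatility model with smooth bounded coefficients. This hypothesis holds on an open dense set of arbitrage-free surfaces. We verify it for non-degenerate Gaussian Volterra models, including rough Bergomi with or without L\'evy jumps, and so obtain a mimicking theorem that preserves the VIX. Neither the second state variable nor the hypothesis can be dropped. In particular, some arbitrage-free surfaces are matched by no continuous model at all.
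\end{abstract}

\maketitle

\section{Introduction}

Dupire's formula~\cite{Du} attaches a one-dimensional diffusion to a smooth and strictly arbitrage-free surface of option prices on the S\&P 500 (SPX). To our knowledge, no comparable existence theorem is available once the surface of VIX options is added. This paper provides one, at the cost of a single extra state variable. The results are summarised in Section~\ref{sub:contrib}.

\subsection{Background}
With $\Delta$ equal to 30 days, the squared VIX is the price of a forward log-contract:
\begin{equation}\label{eq:VIX}
V_t:=\mathrm{VIX}_t^2=-\frac2\Delta\,\EE\Big[\log\frac{S_{t+\Delta}}{S_t}\,\Big|\,\Ff_t\Big].
\end{equation}
The joint calibration problem asks for a martingale $S$ for which both $S_t$ and $V_t$ have the laws implied by the market. Much of the debate has concerned the features this forces on a model: jumps, roughness, path-dependence, or many factors.

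Guyon~\cite{Gu1} asked when a continuous model fits a full SPX surface together with VIX smiles, and identified a necessary condition; see also~\cite{AG}. Good numerical fits were later found with a rough model~\cite{GJR}, with Gaussian polynomial models~\cite{AIL}, and with one-factor diffusions whose coefficients are neural networks~\cite{GM}.

Exact results concern finitely many maturities. Guyon~\cite{Gu2} solved the problem in discrete time, Bourgey and Guyon~\cite{BG} interpolated the solution in continuous time, and Acharya et al.~\cite{Ac} treat several maturities at once. Guo, Loeper, Ob\l\'oj and Wang~\cite{GLOW} calibrate a diffusion to finitely many quotes. They assume that a continuous calibrated model exists, and they use one additional state variable per VIX maturity. For a continuum of maturities, Papanicolaou~\cite{Pap} and Zaugg and Grzelak~\cite{ZG} recover the variance from prescribed VIX dynamics. Its positivity is then an extra requirement, and the SPX surface is not matched exactly.

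\subsection{Mimicking theorems}
Pannier~\cite{Pan} showed that VIX option prices in Gaussian Volterra models solve a path-dependent PDE, which becomes finite-dimensional for exponential kernels. One may ask whether today's prices carry any trace of this infinite-dimensional state. For SPX options alone they do not, by the Markovian projection of Gy\"ongy~\cite{Gy,BS}.

That argument does not extend to the VIX. Projecting $(S,V)$ gives a diffusion with the right marginals, but its second component is no longer the squared VIX of the first, because projection changes conditional expectations. One can repair this by keeping the whole forward variance curve in the state, which leads back to the path-dependent PDE.

\subsection{Contributions}\label{sub:contrib}
We work on a \emph{window}, that is, on compact intervals of positive strikes and maturities of any size. There are three results.
\begin{itemize}
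\item[1/] Every robustly arbitrage-free family of smooth SPX and VIX surfaces is generated exactly by a one-factor local stochastic volatility diffusion. Such families are open and dense among the arbitrage-free ones; see Theorem~\ref{thm:main}. For finitely many quotes no smoothness is needed; see Corollary~\ref{cor:finite}.
\item[2/] The surfaces of non-degenerate Gaussian Volterra models, with or without independent L\'evy jumps, are robustly arbitrage-free. They are therefore those of a two-dimensional diffusion; see Theorem~\ref{thm:volterra}.
\item[3/] One state variable is not enough, and without robustness there may be no continuous calibrated model; see Proposition~\ref{prop:LV} and Theorem~\ref{thm:jump}.
\end{itemize}

The proof of 1/ has three ingredients. First, the history of any finite tree can be stored in the successive digits of one real variable, which gives approximate calibration. This is the lacunary transference of Bourgain~\cite{Bo}, applied to martingales of the type used by Bass~\cite{Ba}. A related fact in discrete time is the density of Markov chains in the adapted Wasserstein distance~\cite{BBP}. Second, when the variance is a martingale, its volatility and its correlation with $S$ can be changed without altering the formula for the VIX. A similar freedom is used in~\cite{DF} to fit VIX options. We show that it absorbs every small error on both surfaces at once, through an explicit linear equation. Third, the two mechanisms can share one factor, each on its own interval.

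For 2/ we show that the Volterra model cannot lie on a supporting hyperplane of the arbitrage-free set. The obstruction in 3/ comes from reading the VIX as a Muckenhoupt characteristic.

\subsection{Organisation of the paper}
Section~\ref{sec:frame} fixes the framework. Sections~\ref{sec:main}, \ref{sec:volterra} and~\ref{sec:limits} present the three results. The longer proofs are collected in Sections~\ref{sec:proofs} and~\ref{sec:proofV}.

\section{Framework}\label{sec:frame}

\subsection{The models}
Interest rates are zero. A \emph{model} is a filtered probability space with a strictly positive martingale $(S_t)_{t\ge0}$ such that $\EE S_0=1$ and $\EE|\log S_t|<\infty$ for all $t$. The $\sigma$-field $\Ff_0$ need not be trivial. We write $\EE_t=\EE[\,\cdot\,|\Ff_t]$ and define $V_t\ge0$ by~\eqref{eq:VIX}. The \emph{prices} of the model are $q[S]=(P,L,Q,F)$, where
\[
P(t,k)=\EE(k-S_t)_+,\quad L(t)=-2\EE\log S_t,\quad Q(t,k)=\EE\big(k-\sqrt{V_t}\big)_+,\quad F(t)=\EE\sqrt{V_t}.
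\]
These are SPX puts, log-contracts, VIX puts and VIX futures. Calls follow by parity.

Three operations produce new models. A mixture, drawn at time zero, averages the prices. In a product of independent models, the squared VIX add up. The delayed model $S_{(t-\tau)_+}$ has prices $q[S](t-\tau,\cdot)$ for $t\ge\tau$.

\begin{definition}\label{def:onefactor}
A \emph{one-factor diffusion} is the solution, in the filtration of a planar Brownian motion $W$, of
\[
\frac{\D S_t}{S_t}=\sigma(t,\log S_t,Z_t)\cdot\D W_t,\qquad
\D Z_t=b(t,\log S_t,Z_t)\,\D t+\alpha(t,\log S_t,Z_t)\cdot\D W_t,
\]
where $Z$ is real-valued, $(S_0,Z_0)=(1,0)$ and $\sigma,b,\alpha\in C_b^\infty$.
\end{definition}
Here $C^\infty_b$ means bounded with bounded derivatives of all orders. For such equations, elliptic or not, the expectation of a $C_b^\infty$ function is a $C_b^\infty$ function of the initial point and of the initial and final times, on bounded time intervals. We use this without further comment.

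\subsection{Notations}
A \emph{window} $\Ww=(I,J_S,J_V)$ consists of three compact intervals of $(0,\infty)$ with non-empty interiors. We set $J_V^2=\{k^2:k\in J_V\}$, and write $\Ww\Subset\Ww'$ if each interval of $\Ww$ lies in the interior of the corresponding interval of $\Ww'$. Smooth quotes form the Fr\'echet space
\[
\Qq(\Ww)=C^\infty(I\times J_S)\times C^\infty(I)\times C^\infty(I\times J_V)\times C^\infty(I),
\]
whose $C^n$ norms are denoted $\|\cdot\|_{n,\Ww}$.

A \emph{portfolio} is an affine function $\Pi$ of finitely many values of $q$. We call $q$ \emph{arbitrage-free} if $\Pi(q)\ge0$ for every portfolio satisfying $\Pi(q[S])\ge0$ in all models. Model prices form a convex set. By separation, $q$ is thus arbitrage-free if and only if any finitely many of its values can be approximated arbitrarily well by a model.

\begin{definition}
Fix a window $\Ww$ and let $\Qq=\Qq(\Ww)$. We denote by $\Aa$ the convex set of those $q\in\Qq$ that have an arbitrage-free extension in $\Qq(\Ww')$ for some $\Ww'\Supset\Ww$. The elements of the interior $\Int\Aa$ are called \emph{robustly arbitrage-free}.
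\end{definition}
Robustness plays the part of the strict positivity of butterfly and calendar spreads in Dupire's formula.

Throughout, $t_*=\frac14\min I$, and $\beta:\RR\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,t_*]$ and to $1$ on $[2t_*,\infty)$. Larger windows $\Ww'=(I',J_S',J_V')$ are always taken with $\min I'>3t_*$. Finally, $\Nn$ is a standard Gaussian variable independent of everything else.

\section{The one-factor representation}\label{sec:main}

\subsection{The main result}
\begin{theorem}\label{thm:main}
For every window, $\Int\Aa$ is non-empty and dense in $\Aa$. For every $q\in\Int\Aa$ there is a one-factor diffusion $S$ such that $q[S]=q$ on $\Ww$. Its volatility $|\sigma|$ is bounded away from zero for $t\ge\min I$.
\end{theorem}

\begin{corollary}\label{cor:finite}
Fix finitely many of the above contracts, with arbitrary positive strikes and maturities, and let $\mathcal C$ be the convex set of their price vectors over all models. Every point in the relative interior of $\mathcal C$ is attained by a one-factor diffusion.
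\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item The VIX of the diffusion is the one defined by~\eqref{eq:VIX}. It is a function of $(t,S_t,Z_t)$, so all four prices are given by PDEs in two space variables. If $\Delta\in I$, the spot value $V_0=L(\Delta)/\Delta$ is matched too.
\item This is an existence theorem, and we do not propose the construction as a numerical method. The coefficients oscillate quickly in $z$, and $\alpha$ vanishes on part of the state space.
\item The diffusion depends on the window. This is unavoidable with bounded $\sigma$, which makes the VIX bounded. We do not know whether coefficients that are only locally bounded can match all strikes and maturities at once.
\end{enumerate}
\end{remark}

\subsection{The building blocks}
\begin{definition}\label{def:block}
Let $\sigma,\alpha\in C_b^\infty(\RR_+\times\RR\times[0,1];\RR^2)$ vanish for $t\le t_*$, and let $x_0\in C_c^\infty(0,1)$ satisfy $\int_0^1e^{x_0}=1$. Consider the equations of Definition~\ref{def:onefactor} with $b=0$, with $Z_0$ uniform on $[0,1]$ and independent of $W$, and with $S_0=e^{x_0(Z_0)}$. This model is a \emph{block} if:
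\begin{enumerate}
\item[(a)] for $z$ in a neighbourhood of each endpoint, $\alpha=0$ and $\sigma=(\varsigma(t,x),0)$ with $0\le\varsigma\le\half\min J_V$;
\item[(b)] $|\sigma|$ is bounded away from zero for $t\ge3t_*$;
\item[(c)] its prices are smooth on some $\Ww'\Supset\Ww$.
\end{enumerate}
The two functions $\varsigma$ are the \emph{profiles} of the block. The set of prices of blocks is denoted $\Bb\subset\Aa$.
\end{definition}

The next three statements, and Corollary~\ref{cor:finite}, are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}
\item[(i)] Given two blocks with prices $q_1,q_2$, there is $r\in\Qq$, depending only on their profiles, such that $(1-\ep)(\lambda q_1+(1-\lambda)q_2)+\ep r\in\Bb$ for all $\ep,\lambda\in(0,1)$.
\item[(ii)] Each element of $\Bb$ is generated by a one-factor diffusion satisfying {\rm(b)}.
\end{enumerate}
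\end{lemma}

\begin{proposition}\label{prop:dense}
The set $\Bb$ is dense in $\Aa$.
\end{proposition}

\begin{proposition}\label{prop:open}
There is a non-empty open set $\Uu\subset\Qq$ whose elements are prices of blocks that all have the same profiles.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convex set $\Aa$ contains $\Uu$, so its interior is non-empty and hence dense in $\Aa$.

Let $q\in\Int\Aa$ and $q_*\in\Uu$. For small $\lambda>0$ we have $q=\lambda q_*+(1-\lambda)q'$ with $q'\in\Aa$. By Proposition~\ref{prop:dense} there is $q_2\in\Bb$ so close to $q'$ that $(q-(1-\lambda)q_2)/\lambda\in\Uu$. Let $r$ be given by Lemma~\ref{lem:glue}(i) for the profiles of $\Uu$ and of $q_2$. For small $\ep$,
\[
q_1:=\frac1\lambda\Big(\frac{q-\ep r}{1-\ep}-(1-\lambda)q_2\Big)\in\Uu .
\]
Then $q=(1-\ep)(\lambda q_1+(1-\lambda)q_2)+\ep r\in\Bb$, and Lemma~\ref{lem:glue}(ii) concludes.
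\end{proof}

\section{The Gaussian Volterra case}\label{sec:volterra}

Let $B$ and $W^\perp$ be Brownian motions of dimensions $m$ and $1$. Let $\Jj$ be a L\'evy process, possibly zero, with $\EE e^{\Jj_1}=1$ and $\EE|\Jj_1|<\infty$. The three are independent. With the variance specified as in~\cite{Pan}, and $\Ee$ denoting the stochastic exponential, consider
\begin{equation}\label{eq:volterra}
\Wh_t=\int_0^tK(t-r)\,\D B_r,\quad v_t=f_t(\Wh_t),\quad
S=e^{\Jj}\,\Ee\Big(\int\sqrt{v}\,\big(\rho\cdot\D B+\sqrt{1-|\rho|^2}\,\D W^\perp\big)\Big),
\end{equation}
where $K$ takes values in $\RR^{d\times m}$. Here $V_t=-2\EE\Jj_1+\frac1\Delta\int_t^{t+\Delta}\EE_tv_u\,\D u$. We write $D$ for the Malliavin derivative.

\begin{assumption}\label{ass}
The process $S$ is a martingale, $|\rho|<1$, and:
\begin{enumerate}
\item[(i)] $K_{ij}(r)=r^{H_{ij}-1/2}\widetilde K_{ij}(r)$ with $H_{ij}>0$ and $\widetilde K_{ij}\in C^\infty[0,\infty)$;
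\item[(ii)] $f$ is smooth and positive on $(0,\infty)\times\RR^d$, and $1/f$ and each $(t\partial_t)^j\partial_x^\gamma f$ grow at most exponentially in $|x|$, uniformly for bounded $t$;
\item[(iii)] for some $\Ww'\Supset\Ww$, the family $(\|DV_t\|^{-1})_{t\in I'}$ is bounded in every $L^p$, and the density of $V_t$ is positive on $(J'_V)^2$ for $t\in I'$.
\end{enumerate}
\end{assumption}
Condition (i) covers exponential, power-law, shifted power-law and gamma kernels.

\begin{theorem}\label{thm:volterra}
Under Assumption~\ref{ass}, the prices of~\eqref{eq:volterra} are robustly arbitrage-free. Hence a one-factor diffusion has the same SPX option, log-contract, VIX option and VIX futures prices throughout $\Ww$.
\end{theorem}
The proof is in Section~\ref{sec:proofV}. The theorem concerns prices at time zero. Their later evolution in~\eqref{eq:volterra} remains path-dependent.

\begin{example}[Bergomi models]
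Let $f_t(x)=\zeta(t)\sum_i\lambda_i\exp(x_i-\half\Var\Wh^i_t)$, with $\lambda_i>0$ and $\zeta$ smooth and positive on $[0,\infty)$. Assume (i), and that for some $e\in\RR^m$ the vector $K(r)e$ has positive entries for all $r>0$. Then (ii) is immediate, and (iii) holds for every window with $\min J_V^2>-2\EE\Jj_1$. Without jumps, this means every window.

Indeed, set $V_t'=V_t+2\EE\Jj_1$. Adding the drift $xe$ to $B$ on $[0,t]$ multiplies the $i$th term of $\EE_tv_u$ by $\exp(x\int_0^t(K(u-r)e)_i\,\D r)$. These integrals are bounded below by a positive constant for $t\in I'$ and $u\in[t,t+\Delta]$. Thus $\|DV_t\|\ge cV'_t$, and $V'_t$ has all negative moments by Jensen's inequality. Moreover, given the part of $B$ independent of $e\cdot B_t$, the map $e\cdot B_t\mapsto V'_t$ is a diffeomorphism of $\RR$ onto $(0,\infty)$. The conditional density is therefore continuous and positive, and Fatou's lemma gives the positivity of the density.

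The rough Bergomi model is a martingale for $\rho\le0$ by~\cite{Ga}. So Theorem~\ref{thm:volterra} applies to it for all $H\in(0,\half)$ and $\rho\in(-1,0]$.
\end{example}

\section{The limits of the representation}\label{sec:limits}

\subsection{The factor is needed}
\begin{proposition}\label{prop:LV}
If $T,T+\Delta\in I$ and $[\half,2]\subset J_S$, some $q\in\Int\Aa$ is generated by no one-factor diffusion whose $\sigma$ is independent of $z$.
\end{proposition}
\begin{proof}
Let $\ell\ge\log$ be the concave $C^1$ function equal to $\log$ on $[\half,2]$ and affine on each side. It is $2$-Lipschitz. If $\sigma$ does not depend on $z$, solutions with different starting points stay ordered. As they are martingales, $h(s)=\EE[\ell(S_{T+\Delta})|S_T=s]$ is $2$-Lipschitz too. With $c=\ell(1)-h(1)\ge0$,
\[
\tfrac\Delta2\Var\sqrt{V_T}\le\EE\big|\tfrac\Delta2V_T-c\big|\le4\EE|S_T-1|+\EE(\ell-\log)(S_T)+\EE(\ell-\log)(S_{T+\Delta}).
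\]
Both outer terms are functions of the prices at $T$ and $T+\Delta$, continuous in the uniform norm.

Now take a model with $S_T=1$, in which a coin known at time $T$ decides whether $S_{T+\Delta}$ equals $1$ or $1\pm\half$. The right side is zero and the left side is not. By Section~\ref{sub:finite}, its prices at these two dates are uniform limits of those of elements of $\Int\Aa$, and these eventually violate the inequality.
\end{proof}

\subsection{Robustness is needed}
Since $\frac\Delta2V_t=\log\EE_tS_{t+\Delta}-\EE_t\log S_{t+\Delta}$, a bound on the VIX is an $A_\infty$ condition in the form of Hru\v{s}\v{c}ev~\cite{Hr}. For continuous martingales such conditions imply reverse H\"older inequalities~\cite{Ka}. The exponent below is the one known for weights on an interval~\cite{Va}, and we include a short proof. For $p\notin[0,1]$ set $\kappa(p)=-\frac1p-\log(1-\frac1p)>0$.

\begin{lemma}\label{lem:RH}
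Let $S$ be a model with continuous paths and $T<T'\le T+\Delta$. Suppose that $\Delta V_t\le2c$ a.s.\ for each $t\in[T,T']$, with $c<\kappa(p)$. Then
\[
\EE_T\big[(S_{T'}/S_T)^p\big]\le C_p:=\frac1{p(p-1)(\kappa(p)-c)}.
\]
\end{lemma}
\begin{proof}
As $\log S$ is a supermartingale, $\EE_t\log(S_{T'}/S_t)\ge-c$ on $[T,T']$. This extends to stopping times by discrete approximation from above. Let $Y=S_{T'}/S_T$. Let $M$ be the maximum of $S/S_T$ on $[T,T']$ if $p>1$ and its minimum if $p<0$, truncated to $[1/R,R]$. Stopping at the hitting time of a level $\lambda$, and writing $A_\lambda$ for the event that it is hit, we get
\[
\EE_T[(Y-\lambda)1_{A_\lambda}]=0,\qquad\EE_T[(\log(Y/\lambda)+c)1_{A_\lambda}]\ge0 .
\]
Integrate these against $\lambda^{p-2}\D\lambda$ and $p\lambda^{p-1}\D\lambda$ respectively, from $1$ to $R$ if $p>1$ and from $1$ to $1/R$ if $p<0$. With $a=1-1/p$, this gives
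\[
\EE_T[YM^{p-1}]=a\,\EE_TM^p+\tfrac1p,\qquad\EE_T\big[M^p\big(\log(Y/M)+c+\tfrac1p\big)\big]\ge\tfrac1p .
\]
The bound $\log y\le\log a+y/a-1$ now yields $(\kappa(p)-c)\EE_TM^p\le\frac1{p-1}-\frac1p$. Let $R\to\infty$.
\end{proof}

\begin{theorem}\label{thm:jump}
Let $S$ be an exponential L\'evy model with a Brownian component, and let $\sigma_0$ be its constant VIX. Suppose that $\EE S_\Delta^p=\infty$ for some $p$ with $\kappa(p)>\Delta\sigma_0^2/2$. Then, on some window, $q[S]$ belongs to $\Aa$ and is generated by no model with continuous paths.
\end{theorem}
An example is Kou's model~\cite{Ko} with a VIX of $20\%$ and exponential downward log-jumps of mean $10\%$. There $p=-10$, $\kappa(p)>0.0046$ and $\Delta\sigma_0^2/2<0.0017$.
\begin{proof}
Pick $k_0>\sigma_0$ with $c:=\Delta k_0^2/2<\kappa(p)$. For large $n$ take $I=[1/n,\Delta]$, $J_S=[1/n,n]$ and $J_V=[k_0,2k_0]$. The prices are smooth near this window, with $Q=k-F$.

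Suppose that a continuous model $S^n$ matches them for every large $n$. Its VIX call of strike $k_0$ is worthless, so its VIX is at most $k_0$ on $I$. Lemma~\ref{lem:RH} and Jensen's inequality give
\[
\EE\big[(S^n_\Delta)^p\wedge R\big]\le\EE\big[\big(C_p(S^n_{1/n})^p\big)\wedge R\big].
\]
For $t\in I$, the laws of $S^n_t$ and $S_t$ agree on $(1/n,n)$. Letting $n\to\infty$ we find $\EE[S_\Delta^p\wedge R]\le C_p$ for all $R$, a contradiction.
\end{proof}

\section{Proofs of Section~\ref{sec:main}}\label{sec:proofs}

\subsection{Useful estimates}
We regularise both smiles by multiplying a model by a small independent local volatility model. For $\eta\in(0,1]$, let $Y_t=\int_0^t\beta\,\D W^1$, $\vartheta_t=\int_0^t\beta^2$ and
\[
U_t=\half\big(e^{\eta Y_t-\eta^2\vartheta_t/2}+e^{2\eta Y_t-2\eta^2\vartheta_t}\big).
\]
The volatility of $U$ is $\eta\beta(t)\psi(\xi_t)$, where $\xi_t=\eta Y_t-\frac32\eta^2\vartheta_t$ and $\psi(x)=1+(1+e^{-x})^{-1}$. The derivative of $\log U_t$ with respect to $Y_t$ lies in $[\eta,2\eta]$. Inverting this map, we get $\D U_t=U_t\varsigma_\eta(t,\log U_t)\D W^1_t$ with $\varsigma_\eta\in C_b^\infty$ and $\eta\beta\le\varsigma_\eta\le2\eta\beta$. For $t\ge2t_*$, the squared VIX of $U$ is
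\[
V^U_t=\eta^2\Psi_\eta(\xi_t)\in[\eta^2,4\eta^2],\qquad\Psi_\eta(x)=\frac1\Delta\int_0^\Delta\EE\,\psi^2\big(x+\eta\sqrt r\Nn-\tfrac32\eta^2r\big)\D r .
\]
Uniformly in $\eta$, the derivatives of $\Psi_\eta$ are bounded and $\Psi_\eta'(x)\ge ce^{-|x|}$.

Each of $\log U_t$ and $V^U_t$ thus has the law of $\phi(t,\Nn)$, where all derivatives of $\phi(t,y)$ grow polynomially in $y$ and $\partial_y\phi\ge c\eta^3e^{-C|y|}$. The bounds are uniform in $\eta$ and locally uniform in $t\ge2t_*$. Gaussian integration by parts gives $\EE h^{(j)}(\phi)=\EE[h(\phi)G_j]$, where $G_j$ contains at most $2j$ factors $1/\partial_y\phi$. Hence both variables have a density $p_t$, smooth in $t$ with values in the Schwartz space, and for Borel sets $A$
\begin{equation}\label{eq:ibp}
\int_A|p_t^{(j)}|\le C\eta^{-6j}\,\PP(\phi(t,\Nn)\in A)^{1/2}.
\end{equation}

Let $\varrho\in C_c^\infty(0,1)$ be a probability density and $\varrho_\delta=\delta^{-1}\varrho(\cdot/\delta)$. For a model $S$ whose prices are piecewise continuous in time, and $U$ independent of it, define
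\[
R_{\delta,\eta}[S](t,\cdot)=\int\varrho_\delta(\tau)\,q[SU](t-\tau,\cdot)\,\D\tau .
\]
Given $\Ww'\Supset\Ww$, let $|q(t)|$ be the supremum of the absolute values of the four prices over the strikes of $\Ww'$, and put $\mathsf d(q,\bar q)=\int_{I'}|q(t)-\bar q(t)|\,\D t$.

\begin{lemma}\label{lem:smooth}
For $\delta,\eta$ small enough, depending only on the windows, $R_{\delta,\eta}[S]\in\Aa$. For $n\ge1$ and $\bar q\in\Qq(\Ww')$,
\[
\|R_{\delta,\eta}[S]-\bar q\|_{n,\Ww}\le C\big(1+\|\bar q\|_{n+1,\Ww'}\big)(\delta+\eta\delta^{-n})+C\delta^{-n-1}\eta^{-6n}\,\mathsf d(q[S],\bar q),
\]
where $C$ does not depend on $S,\bar q,\delta,\eta$.
\end{lemma}
\begin{proof}
Fix $t\in I'$, write $q[S]=(P,L,Q,F)$, and let $e_t=|q[S](t)-\bar q(t)|$. We claim that the $C^n$ norm of $q[SU](t,\cdot)-\bar q(t,\cdot)$ over the strikes of $\Ww$ is at most
\begin{equation}\label{eq:slice}
C\eta\big(1+\|\bar q\|_{n+1,\Ww'}\big)+C\eta^{-6n}e_t .
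\end{equation}
Multiplication by $U$ changes the values of $L$, $Q$ and $F$ by $O(\eta)$. It remains to treat $P$ and $\partial_kQ$.

\textbf{(1)} The function $\pi(x)=e^{-x}P(t,e^x)$ takes values in $[0,1]$, and its analogue for $SU$ is $\EE\pi(x-\log U_t)$. Let $\bar\pi$ correspond to $\bar q$. Let $\omega$ be a cutoff supported in $\log J_S'$ and equal to one near $\log J_S$, and split
\[
\pi=\omega\bar\pi+\omega(\pi-\bar\pi)+(1-\omega)\pi .
\]
We use $|\log U_t|\le2\eta|Y_t|+2\eta^2t$. After convolution, the first term is within $C\eta\|\bar q\|_{n+1,\Ww'}$ of $\bar\pi$ in $C^n(\log J_S)$. By~\eqref{eq:ibp}, the second is at most $C\eta^{-6n}e_t$, and the third is at most $C\eta^{-6n}\PP(|\log U_t|>c)^{1/2}\le C\eta$.

\textbf{(2)} The strike derivative of the VIX put of $SU$ is
\[
\PP(V_t+V^U_t\le k^2)=\EE\,(\partial_kQ)\big(t,(k^2-V_t^U)^{1/2}\big).
\]
With $\bar Q$ in place of $Q$, this is within $C\eta^2\|\bar q\|_{n+1,\Ww'}$ of $\partial_k\bar Q$ in $C^{n-1}(J_V)$. If $p_t$ is the density of $V^U_t$, the remainder equals
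\[
-\int(Q-\bar Q)(t,y)\,\partial_y\big[2y\,p_t(k^2-y^2)\big]\D y .
\]
Only $y\in J_V'$ contribute, and~\eqref{eq:ibp} bounds its $C^{n-1}$ norm by $C\eta^{-6n}e_t$. This proves~\eqref{eq:slice}.

\textbf{(3)} Convolve in time and let the time derivatives fall on $\varrho_\delta$. The estimate follows from $\|\varrho_\delta^{(j)}\|_{L^1}\le C\delta^{-j}$, $\|\varrho^{(j)}_\delta\|_\infty\le C\delta^{-j-1}$ and $\|\varrho_\delta*\bar q-\bar q\|_{n,\Ww}\le C\delta\|\bar q\|_{n+1,\Ww'}$. The same computation with $\bar q=0$ shows that $R_{\delta,\eta}[S]$ is smooth on a window strictly between $\Ww$ and $\Ww'$. It is arbitrage-free there, being an average of prices of delayed models.
\end{proof}

The second lemma turns a change of prices into a change of marginal densities.

\begin{lemma}\label{lem:ext}
Let $I^\circ\supset I$, $J^\circ\supset J_S$ and $(v_-,v_+)\supset J_V^2$ be open intervals, relatively compact in $(0,\infty)$. To each $(P,0,Q,F)\in\Qq$ one can associate, linearly and continuously, smooth functions $e(t,s)$ and $g(t,v)$ supported in fixed compact subsets of $I^\circ\times J^\circ$ and $I^\circ\times(v_-,v_+)$, such that
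\[
\int s^{-2}e\,\D s=\int g\,\D v=\int vg\,\D v=0\quad\text{for all }t,
\]
and such that $e=P$, $\int(k-\sqrt v)_+\,g\,\D v=Q$ and $\int\sqrt v\,g\,\D v=F$ on $\Ww$.
\end{lemma}
\begin{proof}
Use Seeley's extension operator~\cite{Se} and cutoffs. Extend $P$ to $e$, and $F$ to $\widetilde F\in C_c^\infty(I^\circ)$. Extend $Q$ to a function $\widetilde Q$, compactly supported in $t\in I^\circ$, which equals $0$ near and below $k=\sqrt{v_-}$ and equals $-\widetilde F(t)$ near and above $k=\sqrt{v_+}$. Define $g$ by $2k\,g(t,k^2)=\partial_k^2\widetilde Q(t,k)$.

Integration by parts gives all the identities except $\int s^{-2}e=0$ and $\int vg=0$. To obtain these, add to $e$ and $\widetilde Q$ suitable time-dependent multiples of non-negative bumps supported outside $J_S$ and $J_V$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:glue}}
\textbf{(i)} Let $\varsigma_1$ be the right profile of the first block and $\varsigma_2$ the left profile of the second. Let $\omega:[0,1]\to[0,1]$ be smooth, zero near $0$ and one near $1$. Consider
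\[
x_0=0,\qquad\alpha=0,\qquad\sigma=\big((1-\omega(z))\varsigma_1+\omega(z)\varsigma_2,\,0\big).
\]
For each $z$ this is a local volatility model. Its squared VIX is a $C_b^\infty$ function of $(t,\log S_t,z)$, bounded away from zero for $t\ge3t_*$ and at most $\frac14\min J_V^2$. Hence $L$, $F$ and $Q=k-F$ are smooth near $\Ww$. Its put price lies in $[0,k]$ and solves Dupire's equation $\partial_tP=\half k^2|\sigma|^2\partial_k^2P$. Interior parabolic estimates bound all derivatives of $P$ near $\Ww$, uniformly in $z$. So we have defined a block, and we call its prices $r$.

By affine changes of $z$, place the first block, this one and the second block on consecutive intervals of lengths $(1-\ep)\lambda$, $\ep$ and $(1-\ep)(1-\lambda)$. By (a), the coefficients are smooth across the junctions and $Z$ never crosses them. The result is a block, and it is the mixture of the three with these weights.

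\textbf{(ii)} Let $\Phi$ be the Gaussian distribution function, and replace $Z$ by $\Phi^{-1}(Z)$. By (a) and It\^o's formula, the new coefficients are $C_b^\infty$ on $\RR_+\times\RR^2$. They vanish for $t\le t_*$, and we use this period to create the initial law.

Take $a_0\in C_c^\infty(0,t_*)$ with $\int a_0^2=1$, and let
\[
h(t,z)=\EE\exp\Big(x_0\circ\Phi\Big(z+\int_t^{t_*}a_0\,\D W^2\Big)\Big).
\]
For $t\le t_*$ put $\alpha=(0,a_0)$, $b=0$ and $\sigma=(0,a_0\partial_z\log h)$. Since $h(0,0)=1$, the solution started from $(1,0)$ satisfies $S_t=h(t,Z_t)$ on $[0,t_*]$. Hence $(S_{t_*},\Phi(Z_{t_*}))$ has the initial law of the block. By the Markov property, the prices agree for $t\ge t_*$.\qed

\subsection{Proof of Proposition~\ref{prop:dense}}
We approximate with models of the form
\begin{equation}\label{eq:MF}
M_t=\EE_tG(Z_\infty)=\mathfrak m(t,Z_t),\qquad\D Z_t=a(t)\chi(Z_t)\,\D W^2_t,\qquad Z_0\text{ uniform on }[0,1],
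\end{equation}
where $a\in C_c^\infty(t_*,\infty)$, both $\chi$ and $\log G$ belong to $C_c^\infty(0,1)$, and $\EE G(Z_\infty)=1$.

\begin{lemma}\label{lem:lac}
If $\bar q\in\Qq(\Ww')$ is arbitrage-free, the infimum of $\mathsf d(q[M],\bar q)$ over the models~\eqref{eq:MF} is zero.
\end{lemma}
\begin{proof}
\textbf{(1)} Fix $\ep>0$. Take a grid $t_1=\min I'<\dots<t_N$ of step $\Delta/l$, with $l$ an integer and $t_N>\max I'+\Delta$. Puts are $1$-Lipschitz in the strike, and $\bar q$ is uniformly continuous and arbitrage-free. So for large $l$ there is a model $S$ with
\[
|q[S](t_j)-\bar q(t)|\le\ep\qquad\text{for all }j\text{ and }t\in[t_j,t_{j+1})\cap I'.
\]

\textbf{(2)} Let $\mathcal H_j$ be the finite $\sigma$-field generated by a dyadic discretisation of $(S_{t_i},V_{t_i})_{i\le j}$, and let $S'_j=\EE[S_{t_N}|\mathcal H_j]$. As the discretisation is refined, $S'_j\to S_{t_j}$ a.s.\ and in $L^1$. The logarithms converge in $L^1$ as well, since $\EE[\log S_{t_j}|\mathcal H_j]\le\log S'_j\le S_j'$. It follows that $\frac2\Delta(\log S'_j-\EE[\log S'_{j+l}|\mathcal H_j])\to V_{t_j}$ in $L^1$, so the prices converge.

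A finite tree can be realised on the torus $\mathbb T^N$, with Lebesgue measure and the coordinate filtration, by letting $u_j$ select the branch at step $j$. The terminal value becomes a function $\varphi$ of integral one, lying between two positive constants. After a slight mollification it is continuous. Write $\mathsf E_j$ for integration over $u_{j+1},\dots,u_N$, and set
\[
\varphi_j=\mathsf E_j\varphi,\qquad\gamma_j=\tfrac2\Delta\big(\log\varphi_j-\mathsf E_j\log\varphi_{j+l}\big).
\]
We may thus assume that the prices computed from the asset $\varphi_j$ and the squared VIX $\gamma_j$ are within $2\ep$ of $\bar q(t)$ for $t\in[t_j,t_{j+1})\cap I'$.

\textbf{(3)} For a large integer $\lambda$, let $\Gamma(z)=(\lambda z,\lambda^2z,\dots,\lambda^Nz)\in\mathbb T^N$. Let $\mathsf P_r$ be convolution with the centred Gaussian law of variance $r$. If $r\lambda^{2j+1}\to1$ as $\lambda\to\infty$, then for every continuous $h$ on $\mathbb T^N$
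\begin{equation}\label{eq:lac}
\big\|\mathsf P_r(h\circ\Gamma)-(\mathsf E_jh)\circ\Gamma\big\|_\infty\to0,\qquad\int_0^1h\circ\Gamma\to\int_{\mathbb T^N}h .
\end{equation}
It suffices to check this for a non-constant character $h$. If $u_i$ is the last variable on which $h$ depends, then $h\circ\Gamma$ is a character whose frequency has exact order $\lambda^i$. Its integral vanishes for large $\lambda$. The operator $\mathsf P_r$ multiplies it by a number that tends to $1$ if $i\le j$ and to $0$ if $i>j$.

Choose a smooth $a$ supported in $\bigcup_j(t_j,t_j+1/\lambda)$, with $\int_0^\infty a^2=\lambda^{-1}$ and
\[
\int_t^\infty a^2=\lambda^{-2j-1}\qquad\text{for }t\in[t_j+1/\lambda,t_{j+1}],\quad1\le j<N .
\]
Let $Z'_t=Z_0+\int_0^ta\,\D W^2$ and $M'_t=\EE_t\varphi(\Gamma(Z'_\infty))$, with squared VIX $V'$. Fix $t\in(t_j,t_{j+1})\cap I'$. Apply~\eqref{eq:lac} to $\varphi$ at levels $j$ and $j+l$, and then to $\log\varphi_{j+l}$ at level $j$. This gives, uniformly,
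\[
M'_t=\varphi_j(\Gamma(Z'_t))+o(1),\qquad V'_t=\gamma_j(\Gamma(Z'_t))+o(1).
\]
Since $Z'_t$ is uniform modulo one, $(M'_t,V'_t)$ converges in law to $(\varphi_j,\gamma_j)$. Likewise $\EE M'_0\to1$.

\textbf{(4)} Take $\chi\in C_c^\infty(0,1)$ with values in $[0,1]$ and equal to one on $[\lambda^{-1/4},1-\lambda^{-1/4}]$. Let $G=1-\chi+c\,\chi\cdot(\varphi\circ\Gamma)$, with $c$ fixed by $\EE G(Z_\infty)=1$. With probability tending to one, $Z'$ stays in $\{\chi=1\}$, and then $Z=Z'$. Hence $c\to1$ and $G(Z_\infty)-\varphi(\Gamma(Z'_\infty))\to0$ in $L^1$. Both variables stay between fixed positive constants, so the prices of $M$ and $M'$ are bounded and have the same limits. Dominated convergence gives $\limsup_\lambda\mathsf d(q[M],\bar q)\le2\ep|I'|$.
\end{proof}

For $M$ as in~\eqref{eq:MF} and small $\eta$, the product $MU$ is a block. Indeed, $U$ is a function of $(t,MU,Z)$, and the coefficients are
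\[
x_0=\log\mathfrak m(0,\cdot),\qquad\alpha=(0,a\chi),\qquad\sigma=\big(\varsigma_\eta(t,x-\log\mathfrak m(t,z)),\ a\chi\,\partial_z\log\mathfrak m\big).
\]
Conditions (a) and (b) hold because $\mathfrak m=1$ near the endpoints and $\eta\beta\le\varsigma_\eta\le2\eta$. For (c), note that $M_t$ and its squared VIX are smooth functions of $(t,Z_t)$. Integrating each payoff against the smooth density of $\log U_t$ or $V^U_t$ therefore leaves a smooth function of $(t,k,Z_t)$, for $t>2t_*$. Its expectation is smooth.

The delays of $MU$ by $\tau\le t_*$ are blocks too, and their prices depend continuously on $\tau$ in $\Qq$. The closure $\overline\Bb$ is convex by Lemma~\ref{lem:glue}(i), so $R_{\delta,\eta}[M]\in\overline\Bb$.

Let $q\in\Aa$ have the arbitrage-free extension $\bar q$, and fix $n$. In Lemma~\ref{lem:smooth} choose first $\delta$, then $\eta$, and then $M$ by Lemma~\ref{lem:lac}. This makes $\|R_{\delta,\eta}[M]-q\|_{n,\Ww}$ arbitrarily small. Hence $q\in\overline\Bb$.\qed

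\subsection{Proof of Proposition~\ref{prop:open}}
\textbf{(1)} \emph{The reference block.} Fix intervals as in Lemma~\ref{lem:ext}, with $I^\circ\subset(3t_*,\infty)$, and let $O=(\frac13,\frac23)$. Choose a smooth positive function $\nu$ on $[0,1]$ that equals $\frac14\min J_V^2$ outside $(\frac14,\frac34)$, maps $O$ affinely onto $(v_-,v_+)$, and has no critical value in $J_V^2$. Take
\[
x_0=0,\qquad\sigma=(\beta\sqrt{\nu(z)},0),\qquad\alpha=(0,\beta\tilde a(z)),
\]
where $\tilde a$ is smooth, positive on $O$ and zero elsewhere.

Outside $O$ the factor is frozen. If $Z_0\in O$, then $Z$ stays in $O$, and $v_t=\nu(Z_t)$ solves $\D v=\beta a(v)\D W^2$, with $a$ non-vanishing on $(v_-,v_+)$. In both cases $\nu(Z)$ is a bounded martingale, so $V_t=\nu(Z_t)$ for $t\ge2t_*$. For $t>2t_*$, the law $p$ of $(S_t,v_t)$ on the event $\{Z_0\in O\}$ solves
\[
\partial_tp=\half\partial_s^2(s^2vp)+\half\partial_v^2(a^2p)\qquad\text{on }(0,\infty)\times(v_-,v_+).
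\]
By interior regularity and the strong maximum principle, $p$ is smooth and positive.

This model is a block. The prices $L$ and $F$ are clearly smooth. So is $P$, which is an expected Black--Scholes price with total variance $\int_0^t\beta^2\nu(Z)$. Near $J_V^2$, the law of $V_t$ has a density that is smooth in $(t,v)$. On $\{Z_0\in O\}$ this follows from parabolic regularity, and elsewhere from the absence of critical values. Hence $Q$ is smooth. Call these prices $q_*$, and let $q\in\Qq$ be close to $q_*$.

\textbf{(2)} \emph{Log-contracts.} Extend the $L$-component of $q-q_*$, linearly and continuously, to an element of $C_c^\infty(I^\circ)$, and let $\theta$ be its derivative. Take $\omega\in C_c^\infty(0,\frac14)$ of integral one, and replace $\nu(z)$ by $\nu(z)+\theta(t)\omega(z)$ in $\sigma$. This only affects a mixture of Black--Scholes models whose VIX lies below $J_V$, and it adds $\int_0^t\theta$ to $L$. The new prices $q^\theta$ tend to $q_*$ as $q\to q_*$. So $q-q^\theta$ is small and has zero $L$-component. Let $e,g$ be associated with it by Lemma~\ref{lem:ext}.

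\textbf{(3)} \emph{The new density.} Take $\phi_0,\phi_1\in C_c^\infty(v_-,v_+)$ with $\int v^i\phi_j\,\D v=\delta_{ij}$ for $i,j\in\{0,1\}$, and $\zeta\in C_c^\infty(J^\circ)$ of integral one. Set
\[
\pi(t,s,v)=\partial_s^2e\,\phi_0(v)+2s^{-2}\partial_te\,\phi_1(v)+g\,\zeta(s).
\]
By Lemma~\ref{lem:ext},
\begin{equation}\label{eq:marg}
\int\pi\,\D v=\partial_s^2e,\qquad\half s^2\int v\pi\,\D v=\partial_te,\qquad\int\pi\,\D s=g .
\end{equation}
Therefore $r_0:=\partial_t\pi-\half\partial_s^2(s^2v\pi)$ satisfies $\int r_0\,\D v=0$ and $\iint vr_0\,\D s\,\D v=\partial_t\int vg\,\D v=0$. Put
\[
r_1=\int_0^vr_0\,\D v',\quad r_2=\int r_1\,\D s,\quad A_1=\int_0^s(r_1-\zeta r_2)\,\D s',\quad A_2=2\zeta\int_0^vr_2\,\D v'.
\]
The two identities for $r_0$ show that $A_1$ and $A_2$ are supported in a fixed compact subset of $I^\circ\times J^\circ\times(v_-,v_+)$. By construction,
\begin{equation}\label{eq:flux}
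\partial_t\pi=\half\partial_s^2(s^2v\pi)+\partial_s\partial_vA_1+\half\partial_v^2A_2 .
\end{equation}

\textbf{(4)} \emph{The new dynamics.} On that compact set, $p$ and $a^2$ are bounded below, and $\pi,A_1,A_2\to0$ uniformly as $q\to q_*$. For $q$ in an open neighbourhood $\Uu$ of $q_*$, we can therefore change the equation of $v$ on this set to $\D v=\alpha_1\D W^1+\alpha_2\D W^2$, with smooth coefficients given by
\[
\alpha_1=\frac{A_1}{s\sqrt v\,(p+\pi)},\qquad\alpha_1^2+\alpha_2^2=\frac{a^2p+A_2}{p+\pi}.
\]
By~\eqref{eq:flux}, $p+\pi$ solves the new forward equation, with the same initial condition as $p$. Its integral against any $C_b^\infty$ solution of the new backward equation, in the variables $(\log s,v)$, is then constant in time. So $p+\pi$ is the new law of $(S_t,v_t)$ on $\{Z_0\in O\}$.

The variance $v$ is still a bounded martingale, so we still have $V_t=v_t$. By~\eqref{eq:marg} and Lemma~\ref{lem:ext}, the prices remain smooth near $\Ww$ and have changed by exactly $q-q^\theta$ on $\Ww$. The profiles were never modified.\qed

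\subsection{Proof of Corollary~\ref{cor:finite}}\label{sub:finite}
Take a window containing the contracts, and let $\mathcal T$ be the set of maturities. Given a model, evaluate it and its filtration at the point of $\mathcal T\cup(\mathcal T+\Delta)$ nearest to $t$. The resulting model $S$ has the same prices on $\mathcal T$, and they are constant in time near each maturity. Thus $R_{\delta,\eta}[S]\in\Aa$ tends to these prices on $\mathcal T$, uniformly in the strike, as $\delta,\eta\to0$. By density, they are also limits of prices in $\Int\Aa$.

By Theorem~\ref{thm:main}, the price vectors of elements of $\Int\Aa$ are attained by one-factor diffusions. They form a dense convex subset of $\mathcal C$. In finite dimension, such a subset contains the relative interior.\qed

\section{Proof of Theorem~\ref{thm:volterra}}\label{sec:proofV}

\subsection{Regular processes}
Let $w_t=\half(1-|\rho|^2)v_t$ and $\Sigma_t=\int_0^tw_u\,\D u$. Writing $W^\perp=(W^1+W^2)/\sqrt2$, we have
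\[
S=e^{X+\Jj}\,\Ee\Big(\int\sqrt w\,\D W^2\Big),\qquad X_t=\mu_t+\int_0^t\sqrt w\,\D W^1,
\]
where $\mu$ is adapted to $B$ and $e^X$ is a martingale. By (ii) and Jensen's inequality, $1/w_t$ and $1/\Sigma_t$ are bounded in every $L^p$, locally uniformly in $t>0$.

Let $\bB=(B,W^1)$ and $\bB^t_u=t^{-1/2}\bB_{tu}$. We call a process $Y$ \emph{regular} if $Y_t=\widetilde Y_t(\bB^t|_{[0,1]})$ for a smooth map $t\mapsto\widetilde Y_t$ from $(0,\infty)$ to the Malliavin space $\DD^\infty$. Convergence of regular processes refers to $C^\infty((0,\infty);\DD^\infty)$.

\begin{lemma}
The processes $\mu$, $\Sigma$, $X$ and $V$ are regular.
\end{lemma}
\begin{proof}
We have $\Wh_{ty}=\int_0^y\sqrt t\,K(t(y-r))\,\D B^t_r$, and by (i) the map $t\mapsto\sqrt t\,K(t\,\cdot)$ is smooth into $L^2_{\rm loc}[0,\infty)$. By (ii), $v_{ty}$ and $\sqrt{v_{ty}}$ are then smooth in $t$ as functionals of $B^t$, with $\DD^\infty$ bounds uniform for bounded $y$. Lebesgue and It\^o integration over $y\in[0,1]$ give the claim for $\mu$, $\Sigma$ and $X$.

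Next, $V_t+2\EE\Jj_1=\frac t\Delta\int_1^{1+\Delta/t}\EE_tv_{ty}\,\D y$. The moving endpoint is harmless because the integrand is jointly smooth in $(t,y)$ for $y>1$. Indeed, it is the function $x\mapsto\EE f_{ty}(x+\Wh_{t(y-1)})$, which is smooth in $(t,y,x)$ by the same scaling, evaluated at $\int_0^1\sqrt t\,K(t(y-r))\,\D B_r^t$.
\end{proof}

We use the following standard consequence of integration by parts~\cite[Propositions 2.1.4 and 2.1.5]{Nu}, applied after differentiating under the expectation.
\begin{itemize}
\item[(M)] Let $Y,G\in\DD^\infty$ depend smoothly on a parameter in a compact box, with $\|DY\|^{-1}$ bounded in every $L^p$. Then the measure $\EE[G1_{Y\in\D y}]$ has a density $\EE[G\delta_y(Y)]$. It is smooth in the parameter with values in the Schwartz space, and it depends continuously on $G$.
\end{itemize}
To include jumps, note that convolution with the law of $\Jj_t$ acts continuously on $C_b^\infty$ functions of $(t,x)$, because the generator of $\Jj$ does.

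A \emph{test process} is a finite sum of terms $\chi(t)\cos(c+\int_0^th(t,r)\cdot\D\bB_r)$, where $\chi\in C_c^\infty(0,\infty)$ and $h$ is smooth and vanishes for $r\ge t$. Such a process $\Theta$ is adapted and has $C^1$ paths, with $\dot\Theta_t$ bounded in every $L^p$. Both $\Theta_t$ and $\EE_t\Theta_{t+\Delta}$ are regular. The class is stable under delays, under $\EE$ and under $\EE[\,\cdot\,|B]$.

Test processes are dense among regular ones. To see this, take $h(t,r)=t^{-1/2}h_0(r/t)$ with $h_0\in C_c^\infty(0,1)$, and recall that trigonometric polynomials in such Wiener integrals are dense in $\DD^\infty$. Since $\EE$ and $\EE[\,\cdot\,|B]$ are continuous on $\DD^\infty$, density persists under either constraint $\EE\Theta_t\equiv0$ or $\EE[\Theta_t|B]\equiv0$.

\subsection{The first variation}
By (M) and (iii), $q=q[S]$ is smooth on $\Ww'$, so $q\in\Aa$. Suppose that $q\notin\Int\Aa$. The interior is non-empty by Theorem~\ref{thm:main}. The Hahn--Banach theorem then gives a non-zero continuous linear form $\Lambda=(\Lambda_P,\Lambda_L,\Lambda_Q,\Lambda_F)$ on $\Qq$ whose minimum over $\Aa$ is attained at $q$. Fix $n\ge1$ with $|\Lambda|\le C\|\cdot\|_{n,\Ww}$.

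\begin{lemma}\label{lem:var}
Let $\Theta$ be a test process, $\Xi_t=(\EE_t\Theta_{t+\Delta}-\Theta_t)/\Delta$ and $g(t,v)=-\partial_v\EE[\Xi_t\delta_v(V_t)]$. Then $\Lambda$ vanishes on
\[
\dot q=\Big(\tfrac k2\,\EE[\Theta_t\delta_{\log k}(\log S_t)],\ \ \EE\Theta_t,\ \ \int(k-\sqrt v)_+\,g\,\D v,\ \ \int\sqrt v\,g\,\D v\Big).
\]
\end{lemma}
\begin{proof}
For $|\ep|\le1$, the process
\[
S^\ep=e^{X+\Jj}\,\Ee\Big(\int(w+\ep\dot\Theta)_+^{1/2}\,\D W^2\Big)
\]
is a model, as one sees by conditioning on $\bB$. For every $j$, $\EE(w_t+\ep\dot\Theta_t)_-\le\EE[|\ep\dot\Theta_t|^jw_t^{1-j}]=O(|\ep|^j)$. So, up to $L^1$ errors smaller than any power of $\ep$, the total variance carried by $W^2$ is $\Sigma_t+\ep\Theta_t$ and the squared VIX is $V_t+\ep\Xi_t$.

The prices of $S^\ep$ need not be smooth, so we compare them with smooth ones. Let $\phi\in C_b^\infty$ satisfy $\phi\ge\half$ and $\phi(x)=1+x$ near $0$. For an integer $j\ge1$, to be chosen later, set
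\[
\Sigma^\ep_t=\Sigma_t\,\phi(\ep\Theta_t/\Sigma_t),\qquad X^\ep_t=X_t+\sqrt{\Sigma^\ep_t}\,\Nn-\half\Sigma_t^\ep,\qquad V^\ep_t=V_t+\ep\Xi_t+\ep^{2j}\Nn .
\]
Let $\bar q^\ep$ be the prices computed from the log-price $X^\ep_t+\Jj_t$ and the squared VIX $(V^\ep_t)_+$. Then $\bar q^0=q$ and $\mathsf d(q[S^\ep],\bar q^\ep)=O(|\ep|^j)$.

On the Gaussian space enlarged by $\Nn$, we have $\|DX_t^\ep\|^2\ge\Sigma_t/2$. The small noise in $V^\ep$, a device found in~\cite{BT}, gives for every $p$
\[
\EE\|DV^\ep_t\|^{-p}\le2^p\,\EE\|DV_t\|^{-p}+|\ep|^{-2jp}\,\PP\big(2|\ep|\,\|D\Xi_t\|>\|DV_t\|\big)\le C,
\]
because the last probability is smaller than any power of $\ep$. By (M), $\ep\mapsto\bar q^\ep$ is smooth with values in $\Qq(\Ww')$. Its derivative at $0$ is $\dot q$. For the first component, this uses that the derivative of a Black--Scholes put in the total variance is $k/2$ times the density of the log-price at $\log k$.

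Apply Lemma~\ref{lem:smooth} to $S^\ep$ and $\bar q^\ep$, with $\delta=\ep^2$, $\eta=\delta^{n+1}$ and $j$ large in terms of $n$. It gives $\|R_{\delta,\eta}[S^\ep]-\bar q^\ep\|_{n,\Ww}=O(\ep^2)$. Since $R_{\delta,\eta}[S^\ep]\in\Aa$,
\[
0\le\Lambda\big(R_{\delta,\eta}[S^\ep]-q\big)=\ep\Lambda(\dot q)+O(\ep^2)
\]
for small $\ep$ of either sign. Hence $\Lambda(\dot q)=0$.
\end{proof}

\subsection{Conclusion}
We show that $\Lambda=0$, which is a contradiction.

\textbf{(1)} \emph{SPX options.} Suppose that $\EE[\Theta_t|B]\equiv0$. Since $V$ is adapted to $B$, the last three components of $\dot q$ vanish. By Lemma~\ref{lem:var}, density and (M),
\[
\Lambda_P\big(k\,\EE[\Theta_t\delta_{\log k}(\log S_t)]\big)=0
\]
for every regular $\Theta$, real or complex, with $\EE[\Theta_t|B]\equiv0$.

Let $\mathfrak n_\Sigma$ be the centred Gaussian density of variance $\Sigma$. Take $\omega\in C_c^\infty(\RR\times(0,\infty))$, non-negative, with $\EE\omega(\mu_t,\Sigma_t)>0$ on $I$. For smooth $\chi$, and $h\in C_c^\infty(\RR)$ of integral zero, choose
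\[
\Theta_t=\chi(t)\,\omega(\mu_t,\Sigma_t)\,\frac{h(X_t)}{\mathfrak n_{\Sigma_t}(X_t-\mu_t)} .
\]
This process is regular. Given $B$, the variable $X_t$ has density $\mathfrak n_{\Sigma_t}(\cdot-\mu_t)$ and is independent of $X'_t:=\log S_t-X_t$. Hence $\EE[\Theta_t|B]=0$, and $\Lambda_P$ vanishes on
\[
\chi(t)\,k\,\EE\big[\omega(\mu_t,\Sigma_t)\,h(\log k-X'_t)\big].
\]

For real $\xi\ne0$, the function $e^{i\xi x}$ is a pointwise limit of such $h$ with uniformly bounded derivatives of each order: differentiate cutoffs of $e^{i\xi x}/(i\xi)$. The displayed functions then stay bounded in $C^\infty(I\times J_S)$ and converge pointwise, so they converge in that space. The limit is
\[
\chi(t)\,k^{1+i\xi}\,\EE\big[\omega(\mu_t,\Sigma_t)e^{-i\xi X'_t}\big].
\]
For small $\xi$, the last factor is smooth and does not vanish on $I$, so it can be absorbed into $\chi$. Thus the entire function $\xi\mapsto\Lambda_P(\chi(t)k^{1+i\xi})$ vanishes identically. Its Taylor coefficients show that $\Lambda_P$ vanishes on all $\chi(t)k(\log k)^j$. These functions span a dense subspace, so $\Lambda_P=0$.

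\textbf{(2)} \emph{VIX options and futures.} Let $\Xi$ be a centred test process, extended by zero to negative times, and let $\Theta_t=\Delta\sum_{j=1}^{N}\Xi_{t-j\Delta}$ with $N\Delta>\max I'$. Then $\Theta$ is centred, and $(\EE_t\Theta_{t+\Delta}-\Theta_t)/\Delta=\Xi_t$ on $I'$. By Lemma~\ref{lem:var} and step (1),
\[
\Lambda_Q\Big(\int(k-\sqrt v)_+\,g\,\D v\Big)+\Lambda_F\Big(\int\sqrt v\,g\,\D v\Big)=0,\qquad g=-\partial_v\EE[\Xi_t\delta_v(V_t)].
\]
By density this holds for every centred regular $\Xi$.

Take any smooth pair $(Q,F)$ on $\Ww$, and let $g$ be given by Lemma~\ref{lem:ext}, with support inside $I'\times(J_V')^2$. The function $G=-\int_0^vg$ is compactly supported in that set, and $\int G\,\D v=\int vg\,\D v=0$. If $p^V_t$ is the density of $V_t$, then $\Xi_t=G(t,V_t)/p^V_t(V_t)$ is regular by (iii). It is centred, and it produces this $g$. Hence $\Lambda_Q=0$ and $\Lambda_F=0$.

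\textbf{(3)} \emph{Log-contracts.} Deterministic $\Theta$ in Lemma~\ref{lem:var} now give $\Lambda_L=0$.

Therefore $q\in\Int\Aa$, and Theorem~\ref{thm:main} provides the diffusion.\qed

\begin{thebibliography}{99}
\bibitem{AIL} E. Abi Jaber, C. Illand and S. Li, \emph{Joint SPX-VIX calibration with Gaussian polynomial volatility models: deep pricing with quantization hints}, arXiv:2212.08297.
\bibitem{AG} B. Acciaio and J. Guyon, \emph{Inversion of convex ordering: local volatility does not maximize the price of VIX futures}, SIAM J. Financial Math., 11 (2020).
\bibitem{Ac} A. Acharya, C. Che, Y. Sun, B. Augustino, S. Chakrabarti and S. H. Sureshbabu, \emph{Global multi-maturity SPX--VIX calibration beyond Markovian stitching}, arXiv:2609.04087.
\bibitem{BT} V. Bally and D. Talay, \emph{The law of the Euler scheme for stochastic differential equations II}, Monte Carlo Methods Appl., 2 (1996).
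\bibitem{BBP} D. Bartl, M. Beiglb\"ock and G. Pammer, \emph{The Wasserstein space of stochastic processes}, arXiv:2104.14245.
\bibitem{Ba} R. F. Bass, \emph{Skorokhod imbedding via stochastic integrals}, S\'eminaire de Probabilit\'es XVII, Springer, 1983.
\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat., 21 (1983).
\bibitem{BG} F. Bourgey and J. Guyon, \emph{Fast exact joint S\&P 500/VIX smile calibration in discrete and continuous time}, Risk (2024).
\bibitem{BS} G. Brunick and S. Shreve, \emph{Mimicking an It\^o process by a solution of a stochastic differential equation}, Ann. Appl. Probab., 23 (2013).
\bibitem{DF} G. Drimus and W. Farkas, \emph{Local volatility of volatility for the VIX market}, Rev. Deriv. Res., 16 (2013).
\bibitem{Du} B. Dupire, \emph{Pricing with a smile}, Risk, 7 (1994).
\bibitem{Ga} P. Gassiat, \emph{On the martingale property in the rough Bergomi model}, Electron. Commun. Probab., 24 (2019).
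\bibitem{GJR} J. Gatheral, P. Jusselin and M. Rosenbaum, \emph{The quadratic rough Heston model and the joint S\&P 500/VIX smile calibration problem}, Risk (2020).
\bibitem{GLOW} I. Guo, G. Loeper, J. Ob\l\'oj and S. Wang, \emph{Joint modeling and calibration of SPX and VIX by optimal transport}, SIAM J. Financial Math., 13 (2022).
\bibitem{Gu1} J. Guyon, \emph{Inversion of convex ordering in the VIX market}, Quant. Finance, 20 (2020).
\bibitem{Gu2} J. Guyon, \emph{Dispersion-constrained martingale Schr\"odinger problems and the exact joint S\&P 500/VIX smile calibration puzzle}, Finance Stoch., 28 (2024).
\bibitem{GM} J. Guyon and S. Mustapha, \emph{Neural joint S\&P 500/VIX smile calibration}, Risk (2023).
\bibitem{Gy} I. Gy\"ongy, \emph{Mimicking the one-dimensional marginal distributions of processes having an It\^o differential}, Probab. Theory Related Fields, 71 (1986).
\bibitem{Hr} S. V. Hru\v{s}\v{c}ev, \emph{A description of weights satisfying the $A_\infty$ condition of Muckenhoupt}, Proc. Amer. Math. Soc., 90 (1984).
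\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{Ko} S. G. Kou, \emph{A jump-diffusion model for option pricing}, Management Sci., 48 (2002).
\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{Pan} A. Pannier, \emph{Path-dependent PDEs for volatility derivatives}, arXiv:2311.08289.
\bibitem{Pap} A. Papanicolaou, \emph{Consistent time-homogeneous modeling of SPX and VIX derivatives}, Math. Finance, 32 (2022).
\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc., 15 (1964).
\bibitem{Va} V. I. Vasyunin, \emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt weights}, St. Petersburg Math. J., 15 (2004).
\bibitem{ZG} N. F. Zaugg and L. A. Grzelak, \emph{The VIX-derived volatility model: a VIX-first joint SPX-VIX framework}, arXiv:2608.01479.
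\end{thebibliography}

\end{document}
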